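\documentclass[twocolumn,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{\text{d}}
\newcommand{\ee}{\text{e}}
\newcommand{\ii}{\text{i}}
\newcommand{\C}{{\cal C}}
\newcommand{\rb}{\bar\rho}

\begin{document}
\title{Topological pressure of short-range systems with Markov dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the topological pressure $\psi(s)$ of continuous-time Markov systems with short-range interactions, to leading order in the number $N$ of sites. For spin-flip and exclusion dynamics in any dimension, with or without detailed balance, we prove that $\psi(s)/N^{1+s}$ converges for $s>0$. The limit follows from the largest eigenvalue of a local operator by a one-parameter minimization. We compute it exactly for the Glauber--Ising chain at all temperatures, and for the symmetric and totally asymmetric exclusion processes at all densities. The Ising chain has a dynamical phase transition. The half-filled symmetric process has one of infinite order at $s=(1+2\ln2)/(4\ln2-1)$. The totally asymmetric process has none at $s>0$.
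\end{abstract}
\maketitle

Ruelle's thermodynamic formalism~\cite{ruelle} describes the histories of a system in the way a Gibbs ensemble describes its configurations. Its central object, the topological pressure $\psi(s)$, is the growth rate of the sum over histories of their probabilities raised to the power $1-s$. It contains the Kolmogorov--Sinai entropy $\psi'(0)$ and the topological entropy $h_{\text{top}}=\psi(1)$. Lecomte, Appert-Rolland and van Wijland~\cite{law1} adapted it to continuous-time Markov processes. For transition rates $W(\C\to\C')$ and escape rates $r(\C)=\sum_{\C'}W(\C\to\C')$, their result is, after a transposition,
\begin{equation}\label{def}
\psi(s)=\Lambda(r^sA-r),\quad A(\C,\C')=W(\C\to\C')^{1-s}.
\end{equation}
Here $\Lambda$ denotes the largest real eigenvalue, $r$ acts as a diagonal matrix, and $A$ vanishes wherever $W$ does.

Many-body solutions of (\ref{def}) have been of mean-field type. The infinite-range Ising model was solved at high temperature in~\cite{law1}. Further mean-field results followed in~\cite{law2,law3}, including a variational method that requires detailed balance. For exclusion processes, Refs.~\cite{law1,law2} obtained the Kolmogorov--Sinai entropy but not the pressure. Short-range results have mostly concerned currents and activities~\cite{dl,adlw,js}, for which the biased operator remains a sum of local terms. The factor $r^s$ in (\ref{def}) destroys this property, since it couples each move to the state of the whole system. Other work on the formalism and on entropy-conditioned histories can be found in~\cite{lnt,monthus,chowdhury}. To our knowledge, the pressure (\ref{def}) has not been found for any short-range interacting system at finite density.

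This letter proceeds as follows. We first reduce the pressure of a general short-range system to a local eigenvalue problem, and prove that the reduction is exact in the thermodynamic limit. We then solve three models: the Glauber chain, the symmetric exclusion process, and its totally asymmetric counterpart.\\

Consider a $d$-dimensional torus of $N=L^d$ sites, each empty or occupied. A move is either a flip of one site or a jump of a particle to an empty neighboring site. Each type of move (the flip, or the jump in one of the $2d$ directions) is either forbidden altogether or allowed. The rate of an allowed move is a strictly positive, translation-invariant function of the configuration within a fixed distance $R\ge1$ of the flipped site or departure site. If flips are forbidden, we require an allowed direction along each axis, and we fix the number of particles to $\lfloor\rho N\rfloor$ with $0<\rho<1$. Detailed balance is not assumed. This class contains Glauber and Kawasaki dynamics, their mixtures, and driven lattice gases.

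The operator $A+\theta r$ is a sum of local terms. Set
\begin{equation}\label{EF}
\begin{split}
E_L(\theta)&=\Lambda(A+\theta r),\\
F(\theta,e)&=\Big(\frac s\theta\Big)^{s}\Big(\frac e{1+s}\Big)^{1+s}=\max_{x>0}x^s(e-\theta x).
\end{split}
\end{equation}
Our main result is the following. \emph{For every such dynamics and every $s>0$, the limit $e(\theta)=\lim_{L\to\infty}E_L(\theta)/N$ exists for all $\theta>0$, and}
\begin{equation}\label{main}
p(s):=\lim_{L\to\infty}\frac{\psi_L(s)}{N^{1+s}}=\min_{\theta>0}F\big(\theta,e(\theta)\big)>0 .
\end{equation}
In particular $h_{\text{top}}\simeq p(1)N^2$.

Trading a nonlinear function of an extensive quantity for a linear one is the idea of the approximating Hamiltonian method~\cite{bogo}, and block constructions are the usual route to a thermodynamic limit~\cite{ruellesm}. Neither applies directly here. Without detailed balance there is no Rayleigh--Ritz principle, and cutting a driven system into closed blocks stops its current. Moreover $r^s$ involves the instantaneous escape rate, whereas $\theta$ controls only its time average. We shall let blocks exchange particles on a fixed schedule, and then run them out of phase.

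We need a few preliminary facts. Below, $c$ denotes positive constants that depend only on the rates, $d$, $\rho$ and $s$, and may change from line to line.

First, particles can be \emph{relayed}. Suppose that an occupied site and an empty site are separated by $w$ sites along an allowed direction. Move the foremost particle of this segment to the empty end, the next one to the site that the first has left, and so on. After $w+1$ jumps, one particle has been transferred and the intermediate sites are restored. A relay around the torus undoes a jump, so the dynamics is irreducible and the Perron--Frobenius theorem applies.

Second, for a matrix $\mathbb M$ with nonnegative off-diagonal entries and any vector $v>0$,
\begin{equation}\label{cw}
\min(\mathbb Mv/v)\le\Lambda(\mathbb M)\le\max(\mathbb Mv/v).
\end{equation}
For diagonal $V$, the Dyson series reads
\begin{equation}\label{dyson}
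\ee^{t(A+V)}(\C,\C)=\int\dd\nu\,\exp\int_0^tV\dd t' ,
\end{equation}
where $\nu$ gives the weight $\prod_jA(\C_{j-1},\C_j)\dd t_j$ to a path from $\C$ to $\C$ with moves at times $t_j$. The left-hand side is at most $\ee^{t\Lambda(A+V)}$ and grows at that exponential rate. H\"older's inequality then shows that $E_L$ is convex.

Third, for $\theta\ge0$ and large $L$,
\begin{equation}\label{apriori}
(1+\theta)N/c\le E_L(\theta)\le c(1+\theta)N .
\end{equation}
The upper bound is (\ref{cw}) with $v=1$. For the lower one, let $u>0$ be the right eigenvector, and average $E_L=Au/u+\theta r$ uniformly over configurations. Bound the nonzero entries of $A$ below by a constant, and use $u(\C')/u(\C)\ge1+\ln u(\C')-\ln u(\C)$. The logarithms cancel, because every configuration has as many incoming as outgoing moves. The mean number of available moves is at least $N/c$, which gives (\ref{apriori}).

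Since $0<r\le cN$, the pressure differs from $\Lambda(r^sA)$ by at most $cN$, which is negligible in (\ref{main}). The same eigenvector satisfies $r^sAu/u=r^s(E_L-\theta r)$. Hence (\ref{EF}) and (\ref{cw}) give, for all $L$ and $\theta>0$,
\begin{equation}\label{upper}
\Lambda(r^sA)\le N^{1+s}F\big(\theta,E_L(\theta)/N\big).
\end{equation}

For the converse we compare with a smaller torus of side $\ell$. Put
\begin{equation}
x_\ell=\frac{E_\ell'(\theta)}{\ell^d},\qquad k_\ell=\frac{E_\ell(\theta)-\theta E'_\ell(\theta)}{\ell^d}.
\end{equation}
We claim that, for all large $\ell$ and all $\theta>0$, with $\epsilon=c\ln\ell/\ell$,
\begin{equation}\label{key}
\liminf_{L\to\infty}\frac{\Lambda\big(A+Ng(r/N)\big)}N\ge k_\ell-\epsilon+g(x_\ell-\epsilon).
\end{equation}
Here $g$ is either $g(y)=\theta y$ or, provided $x_\ell>\epsilon$, $g(y)=-qy^{-s}$ with $q>0$. The proof has three steps, throughout which $\ell$ and $\theta$ are fixed.

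(i) \emph{Choosing a schedule.} View the small torus as a cube with opposite faces glued. Call a move \emph{inner} if the $R$-neighborhood of its site lies inside the cube, and \emph{outer} otherwise. There are at most $c\ell^{d-1}$ outer moves, labeled by type and site.

Consider the auxiliary process~\cite{js} with rates $A(\C,\C')u(\C')/u(\C)$, whose escape rate is $E_\ell-\theta r$. Its stationary law $\mu$ is the normalized product of the left and right eigenvectors, so first-order perturbation theory gives $\langle r\rangle_\mu=\ell^dx_\ell\le c\ell^d$. The process thus makes $\ell^dk_\ell\geq0$ moves per unit time, and convexity gives $k_\ell\le E_\ell(0)/\ell^d\le c$. By translation invariance, a fraction at most $c/\ell$ of these moves are outer.

Fix a configuration $\C_0$. Let $\cal G$ be the set of paths from $\C_0$ to $\C_0$, of duration $T$, with at most $cT\ell^{d-1}$ outer moves and with
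\begin{equation}\label{good}
\Big|\frac1T\int_0^Tr\,\dd t-\ell^dx_\ell\Big|\le\frac1{1+\theta}.
\end{equation}
By the ergodic theorem, the probability of $\cal G$ tends to $\mu(\C_0)>0$ as $T\to\infty$. Fix $T$ so that it exceeds $\ee^{-T}$. On closed paths, $\nu$ has density $\exp(TE_\ell-\theta\int r)$ with respect to the law of the auxiliary process. Therefore $\nu({\cal G})\ge\exp[T(\ell^dk_\ell-2)]$.

A \emph{schedule} $\xi$ is the list of the outer moves of a path, with their times. Let $\nu_\xi$ be the measure with weight $\prod_{\text{inner}}A\,\dd t_j$ on the sequences of inner moves that complete $\xi$ to a path of $\cal G$, and let $|\nu_\xi|$ be its mass. Summing over schedules with $J$ moves gives
\begin{equation}
\nu({\cal G})\le\sum_{J\ge0}\frac{(cT\ell^{d-1})^J}{J!}\,\sup_\xi|\nu_\xi| .
\end{equation}
We can therefore fix a schedule with $J\le cT\ell^{d-1}$ and
\begin{equation}\label{mass}
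\ln|\nu_\xi|\ge T(\ell^dk_\ell-c\ell^{d-1}).
\end{equation}
Insert a pause of length $3\delta$, with $\delta=\ell^{-d}$, at each of its $J$ moves. This defines a \emph{cycle} of duration $T'=T+3\delta J\le T(1+c/\ell)$.

(ii) \emph{Building histories of the large torus.} Let $w=\lceil1/(1-\rho)\rceil$, or $w=1$ if flips are allowed, and let $m=\lfloor L/(\ell+w)\rfloor$. For large $L$ the torus holds an aligned array of $m^d$ cubes, indexed by $z\in\{0,\dots,m-1\}^d$ and separated by gaps of width $w$ or $w+1$. The cubes cover a fraction at least $1-c/\ell$ of the sites.

Start each cube in $\C_0$, and place any remaining particles in the $N_g\ge wm^d$ gap sites. They fit, because their number lies between $\rho N_g-1$ and $\rho N_g+m^d\le N_g$. Cube $z$ waits for a time
\begin{equation}\label{delay}
\tau_z=m^{-1/2}\min(z_1,m-z_1),
\end{equation}
performs $M$ cycles, and then waits until $t=MT'+\max\tau$. Its inner moves are drawn from $\nu_\xi$, independently for each cube and each cycle. They have the same rates as on the small torus.

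Each outer move is performed during the middle third of its pause. A flip, or a jump that crosses no face, is performed inside the cube. A jump that crosses a face is replaced by a relay through the gap to the corresponding site of the adjacent cube.

This prescription is consistent. For large $m$, adjacent delays differ by at most $\delta$, so the middle third of a pause lies within the corresponding pause of every adjacent cube. Since all cubes follow the same schedule, the departure site of each relay is occupied and its arrival site is empty. Each cube loses one particle and gains one, at exactly the sites prescribed by its path on the small torus. Relays that overlap in time use disjoint sites, and they restore the gaps. We thus obtain legal closed paths, and distinct choices give distinct paths.

An outer move requires at most $w+2$ elementary moves, ordered within an interval of length $\delta$. Replace their factors $A$ by a constant lower bound; the integral over their times is then at least $\ell^{-c}$. Hence $\nu$ dominates a product measure $\nu_0$ on these paths, with mass at least $(|\nu_\xi|\ell^{-cJ})^{m^dM}$. By (\ref{mass}),
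\begin{equation}\label{weight}
\liminf_{M\to\infty}\frac{\ln|\nu_0|}{Nt}\ge k_\ell-c\frac{\ln\ell}\ell .
\end{equation}

(iii) \emph{Controlling the instantaneous escape rate.} Normalize $\nu_0$, write $\langle\cdot\rangle_0$ for its averages, and take $t'\in[\max\tau,MT']$. Let $Y_z(t')$ be the total rate of the inner moves of cube $z$, set to zero during its pauses. The $Y_z(t')$ are independent, lie in $[0,c\ell^d]$, and satisfy $r\ge\sum_zY_z$. Their means are $\bar Y(t'-\tau_z)$, for a single $T'$-periodic function $\bar Y$. This function has bounded variation, because a cycle has finitely many moves on average.

Outer moves contribute at most $c\ell^{d-1}$ to the escape rate of the small torus. By (\ref{good}), the average of $\bar Y$ over a period is therefore at least $\ell^d(x_\ell-c/\ell)$. The delays (\ref{delay}) form two grids of mesh $m^{-1/2}$ and length about $\sqrt m/2$. Consequently $m^{-d}\sum_z\bar Y(t'-\tau_z)$ converges to that average as $m\to\infty$, uniformly in $t'$. Hoeffding's inequality now gives, for large $m$ and uniformly in $t'$,
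\begin{equation}\label{conc}
\text{Prob}_0\{r/N<x_\ell-c/\ell\}\le\ee^{-a m^d},
\end{equation}
where $a>0$ does not depend on $L$ or $M$.

Both choices of $g$ are increasing, and $g(r/N)$ is always bounded below by a constant times $-N^s$. Thus (\ref{conc}) implies $\langle g(r/N)\rangle_0\ge g(x_\ell-\epsilon)-o(1)$ as $L\to\infty$. Jensen's inequality in (\ref{dyson}) yields
\begin{equation}
t\,\Lambda\big(A+Ng(r/N)\big)\ge\ln|\nu_0|+N\!\int_0^t\!\langle g(r/N)\rangle_0\,\dd t' .
\end{equation}
The times outside $[\max\tau,MT']$ have a total length independent of $M$. Dividing by $Nt$, using (\ref{weight}), and letting $M\to\infty$ and then $L\to\infty$ proves (\ref{key}).

We can now conclude. With $g(y)=\theta y$, Eq.~(\ref{key}) reads $\liminf_LE_L/N\ge E_\ell/\ell^d-(1+\theta)\epsilon$. Letting $\ell\to\infty$ shows that $e(\theta)$ exists. The convergence is locally uniform by convexity, and (\ref{apriori}) confines the minimizers of $F(\theta,E_\ell/\ell^d)$ to a compact subset of $(0,\infty)$. The minimum values $p_\ell$ therefore converge to $p_\infty=\min_\theta F(\theta,e(\theta))>0$.

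At a minimizer, stationarity gives $\theta x_\ell=sk_\ell$, and hence $p_\ell=x_\ell^sk_\ell$. Since $x_\ell,k_\ell\le c$, both stay away from zero. Take this $\theta$ and $g(y)=-qy^{-s}$ with $0<q<p_\infty$. The right-hand side of (\ref{key}) is then positive for large $\ell$. So for all large $L$, the positive eigenvector $v$ of $A-qN^{1+s}r^{-s}$ satisfies $r^sAv\ge qN^{1+s}v$. By (\ref{cw}), $\Lambda(r^sA)\ge qN^{1+s}$. Together with (\ref{upper}), this proves (\ref{main}).

Negative $s$ is much simpler. The largest eigenvalue lies between the largest diagonal entry and the largest row sum, and the row sums of $r^sA$ are at most $cr^{1+s}$. Hence $\psi_L(s)=-\min r+O(1+N^{1+s})$ for $s<0$. The pressure is then governed, up to $o(N)$, by the longest-lived configuration.

A parametric form of (\ref{main}) will be useful. Where $e$ is differentiable, put $x=e'(\theta)$ and $k=e-\theta e'$. Convexity gives $e(\theta')\ge k+\theta'x$ for all $\theta'$, so $p(s)\ge x^sk$ by (\ref{EF}). Equality holds when $\theta$ is stationary, that is
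\begin{equation}\label{param}
s=\theta x/k,\qquad p(s)=x^sk .
\end{equation}
If all allowed rates equal one, $A$ and $e$ do not depend on $s$. Then (\ref{param}) is an explicit parametrization by $\theta$, with $\dd s/\dd\theta=(xk+\theta ee'')/k^2>0$ wherever $e$ is smooth and $k>0$.\\

We turn to three one-dimensional examples. The first is the Glauber--Ising chain~\cite{glauber} at inverse temperature $\beta>0$. Spin $\sigma_i$ flips at rate $1-\frac\kappa2\sigma_i(\sigma_{i-1}+\sigma_{i+1})$, where $\kappa=\tanh2\beta$, so that $r=L-\kappa\sum_i\sigma_i\sigma_{i+1}$. The dominant eigenvector is even under spin reversal, and we may work with domain walls, as was done for other biases in~\cite{js}.

The operator $A$ displaces a wall with amplitude $1$, creates a pair with amplitude $(1-\kappa)^{1-s}$, and annihilates a pair with amplitude $(1+\kappa)^{1-s}$. A diagonal similarity replaces the last two by their geometric mean $\Delta=(\cosh2\beta)^{s-1}$. What remains is an XY chain in a transverse field, whose free-fermion solution~\cite{xy} gives
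\begin{equation}\label{glauber}
e(\theta)=\theta+\int_0^\pi\frac{\dd v}\pi\sqrt{(\kappa\theta-\cos v)^2+\Delta^2\sin^2v}\,.
\end{equation}
With (\ref{main}), this determines the pressure at every temperature. Interactions enter at leading order. By contrast, the infinite-range formula of~\cite{law1} gives $p(s)=1$, as for free spins.

The minimizer $\theta(s)$ is unique, because $\theta x-sk$ increases with $\theta$. The function (\ref{glauber}) is analytic in $(s,\theta)$ except at $\theta=1/\kappa$. There the substitution $y=\cos(v/2)$ gives $k=2\Delta/\pi$, and the condition $sk=\theta x$ becomes
\begin{equation}\label{scising}
s\Delta=\frac\pi{2\kappa}+\int_0^1\frac{\dd y}{\sqrt{1+(\Delta^2-1)y^2}}\,.
\end{equation}
The left-hand side increases from $0$ to $\infty$ with $s$, and the right-hand side decreases. The former is the smaller at $s=1$. So (\ref{scising}) has exactly one root $s_c$, and $s_c>1$. By the implicit function theorem, $p$ is analytic for $s\ne s_c$.

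For $s\neq s_c$, set ${\cal F}(s,\theta)=\ln F(\theta,e(\theta))$, so that
\begin{equation}
(\ln p)''={\cal F}_{ss}-{\cal F}_{s\theta}^2/{\cal F}_{\theta\theta}.
\end{equation}
Differentiation under the integral in (\ref{glauber}) shows that ${\cal F}_{ss}$ is locally Lipschitz and that ${\cal F}_{s\theta}$ is continuous. The latter is nonzero at $s_c$, since the two sides of (\ref{scising}) cross transversally. On the other hand, $e''\simeq-(\kappa^2/\pi\Delta)\ln|\kappa\theta-1|$ diverges. The equation ${\cal F}_\theta=0$ then makes $|s-s_c|$ proportional to $|\kappa\theta-1|\ln(1/|\kappa\theta-1|)$ at leading order. Hence, for some $a>0$,
\begin{equation}
(\ln p)''(s)-(\ln p)''(s_c)\simeq-\frac a{\ln(1/|s-s_c|)} .
\end{equation}
The chain, which has no static transition, thus has a dynamical one at every finite temperature. The logarithmic divergence of $e''$ is turned into a cusp, as in Fisher's renormalization of constrained systems~\cite{fisher}.

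The second example is the symmetric exclusion process with unit hopping rates. In spin language,
\begin{equation}
A+\theta r=\frac12\sum_i\big[\sigma_i^x\sigma_{i+1}^x+\sigma_i^y\sigma_{i+1}^y+\theta(1-\sigma_i^z\sigma_{i+1}^z)\big].
\end{equation}
Since $e$ exists, we may restrict to even $L$. Rotating every second spin by $\pi$ about the $z$ axis identifies $\theta L/2-(A+\theta r)$ with the antiferromagnetic XXZ chain of anisotropy $\theta$. Its ground-state energy at fixed magnetization is due to Yang and Yang~\cite{yy}, and the required convergence of the Bethe roots was proved by Kozlowski~\cite{kk}. For $\theta=\cos\gamma$, their result reads
\begin{equation}\label{xxz}
\begin{split}
&e=2\pi\sin\gamma\int_{-Q}^QK_{\gamma/2}(\lambda)\varrho(\lambda)\,\dd\lambda,\\
&\varrho(\lambda)+\int_{-Q}^QK_\gamma(\lambda-\lambda')\varrho(\lambda')\,\dd\lambda'=K_{\gamma/2}(\lambda).
\end{split}
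\end{equation}
Here $\pi K_\gamma(\lambda)=\sin2\gamma/(\cosh2\lambda-\cos2\gamma)$, and $Q$ is fixed by $\int_{-Q}^Q\varrho=\min(\rho,1-\rho)$. For $\theta=\cosh\gamma$, one replaces $\sin\gamma$ by $\sinh\gamma$ and takes $\pi K_\gamma(\lambda)=\sinh2\gamma/(\cosh2\gamma-\cos2\lambda)$. Equations (\ref{main}) and (\ref{xxz}) give the pressure at every density.

At half filling, (\ref{xxz}) is solved by Fourier analysis~\cite{yy}:
\begin{equation}\label{half}
\begin{split}
e(\cos\gamma)&=\frac{\sin\gamma}\gamma\Big[2\ln2-4\gamma\!\int_0^\infty\!\frac{\tanh\gamma v}{\ee^{2\pi v}-1}\dd v\Big],\\
e(\cosh\gamma)&=\sinh\gamma\sum_{j\in\mathbb Z}\big(1-\tanh|j|\gamma\big).
\end{split}
\end{equation}
Thus $e$ is analytic for $\theta\ne1$. Write $\tanh v=\sum_{j\ge1}t_jv^{2j-1}$, and let $B_{2j}$ be the Bernoulli numbers. As $\gamma\to0$, the first line of (\ref{half}) has the asymptotic expansion
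\begin{equation}\label{series}
e\sim\frac{\sin\gamma}\gamma\Big[2\ln2-\sum_{j\ge1}\frac{|B_{2j}|\,t_j}j\gamma^{2j}\Big].
\end{equation}
The Euler--Maclaurin formula gives the same series, with $\gamma^2\to-\gamma^2$, for the second line. Both arguments apply equally to all derivatives. The series diverges, because $|B_{2j}|$ grows factorially while $|t_j|$ decays only geometrically. We recover the known fact that $e$ is infinitely differentiable but not analytic at $\theta=1$.

The first terms of (\ref{series}) give $x=(1+2\ln2)/3$ and $k=(4\ln2-1)/3$ at this point. By (\ref{param}), it corresponds to
\begin{equation}\label{scsep}
s_c=\frac{1+2\ln2}{4\ln2-1}\approx1.346 .
\end{equation}
Since $\dd s/\dd\theta>0$, the pressure $p$ is infinitely differentiable for $s>0$ and analytic for $s\neq s_c$. It is not analytic at $s_c$. Otherwise $x=\exp(p'/p)$, $k=px^{-s}$, $\theta=sk/x$ and $e=(1+s)k$ would all be analytic in $s$, and $e$ would be analytic at $\theta=1$. The half-filled process therefore has a transition of infinite order, inherited from the Kosterlitz--Thouless point of the XXZ chain.

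The third example is the totally asymmetric exclusion process, in which particles jump to the right at unit rate and $r$ counts the clusters. Exchanging particles and holes and reflecting the ring, we may assume $\rho\le\frac12$. Put $\rb=1-\rho$. The Bethe equations decouple, as in the work of Gwa and Spohn~\cite{gs} and of Derrida and Lebowitz~\cite{dl}. De Gier, Kenyon and Watson~\cite{gkw} treated equations of the same form rigorously for the five-vertex model. We borrow their parametrization by the end point of the arc of roots, and give a direct derivation for $\theta>0$.

Take $n\le L/2$ particles and, for the moment, $\rho=n/L$. The Schwarz--Christoffel map $\Phi(\zeta)=\rb\ln\zeta+\rho\ln(1+\zeta)$ is conformal on the plane cut along the negative axis. Its image is the strip $|\text{Im}\,\Phi|<\pi$ deprived of two half-lines at heights $\pm\pi\rb$. For every real $\eta$ we may therefore define, for $j=1,\dots,n$,
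\begin{equation}\label{roots}
\begin{split}
\zeta_j&=\Phi^{-1}\big(\eta+\ii\pi(2j-n-1)/L\big),\\
f_j&=1+\frac1{\zeta_j},\qquad\ln\theta=-\eta+\frac1L\sum_j\ln f_j .
\end{split}
\end{equation}
These quantities are analytic in $\eta$, and $\theta>0$ by conjugation symmetry. They satisfy $(\theta\zeta_j)^Lf_j^n=(-1)^{n-1}\prod_lf_l$. This makes the function
\begin{equation}
u(y_1,\dots,y_n)=\det\big[(\theta\zeta_j)^{y_l}f_j^{\,l}\big]_{j,l=1}^n
\end{equation}
of the particle positions invariant under $(y_1,\dots,y_n)\to(y_2,\dots,y_n,y_1+L)$. When $y_{l+1}=y_l+1$, the combination $u(\dots,y_l+1,\dots)+\theta u$ is a determinant with two equal columns, and so vanishes. Blocked particles can thus be included in the sum that defines $(A+\theta r)u$, and
\begin{equation}\label{eig}
(A+\theta r)u=\theta\sum_j(1+\zeta_j)\,u .
\end{equation}

As $\eta\to\infty$, $u$ tends to a nonzero multiple of $\prod_{l<l'}\sin[\pi(y_{l'}-y_l)/L]$, which is positive. For large $\eta$, it therefore has a nonzero overlap with the positive left eigenvector, and the eigenvalue in (\ref{eig}) is $E_L(\theta)$. Both $E_L(\theta)$ and this eigenvalue are analytic in $\eta$, so they coincide for all real $\eta$.

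Now let $L\to\infty$. For $\pi<\phi<\pi/\rb$, let $\zeta_*$ be the point with $\arg\zeta_*=\rho\phi$ and $\arg(1+\zeta_*)=\pi-\rb\phi$. The sine rule in the triangle $(-1,0,\zeta_*)$ gives $\Phi(\zeta_*)=G(\phi)+\ii\pi\rho$ and $\text{Im}\,\zeta_*=b(\phi)$, where
\begin{equation}\label{Gb}
\begin{split}
G(\phi)&=\rho\ln\sin\rho\phi+\rb\ln\sin\rb\phi-\ln|\sin\phi|,\\
b(\phi)&=\sin\rho\phi\,\sin\rb\phi\,/\,|\sin\phi| .
\end{split}
\end{equation}
One finds $G'=-b\,[1+(\rho\cot\rho\phi-\rb\cot\rb\phi)^2]<0$.

Choose $\eta=G(\phi)$. The closed segment from $\eta-\ii\pi\rho$ to $\eta+\ii\pi\rho$ lies in the image of $\Phi$. For $h$ analytic on the cut plane and real on the positive axis, $L^{-1}\sum_jh(\zeta_j)$ is thus a Riemann sum converging to $(2\pi\ii)^{-1}\int_{\bar\zeta_*}^{\zeta_*}h\,\dd\Phi$. The $\eta$-derivative of this integral is $\text{Im}\,h(\zeta_*)/\pi$. We apply this to $h=\ln(1+1/\zeta)$ and to $h=1+\zeta$, for which $h\,\dd\Phi=(1+\rb/\zeta)\dd\zeta$. Since $E_L/L$ converges locally uniformly, we get
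\begin{equation}
\frac{\dd\ln\theta}{\dd\eta}=-\frac\phi\pi,\quad\frac e\theta=\frac{b+\rho\rb\phi}\pi,\quad\frac{\dd(e/\theta)}{\dd\eta}=\frac b\pi .
\end{equation}
It follows that $k=-\theta\,\dd(e/\theta)/\dd\ln\theta=\theta b/\phi$. Moreover $\eta+\ln\theta\to0$ as $\phi\to\pi$, which fixes the integration constant in $\ln\theta$. Equation (\ref{param}) gives $1+s=e/k$ and finally
\begin{equation}\label{tasep}
\begin{split}
s&=\frac\phi\pi\Big(1+\frac{\rho\rb\phi}b\Big)-1,\\
p(s)&=s^s\Big(\frac b\phi\Big)^{1+s}\exp\Big[\frac1\pi\int_\pi^\phi\!G(v)\dd v-\frac\phi\pi G(\phi)\Big].
\end{split}
\end{equation}

As $\phi$ runs from $\pi$ to $\pi/\rb$, $b$ goes from $\infty$ to $0$. So $s$ covers $(0,\infty)$, with $\dd s/\dd\phi>0$. The pressure is therefore analytic for all $s>0$, at every density. At half filling, $s=1$ corresponds to $\phi(1-\frac\phi2\cot\frac\phi2)=2\pi$, that is $\phi\approx3.80$, and $h_{\text{top}}\approx0.117L^2$. As a check, (\ref{tasep}) gives $p\simeq\rho^{1+s}$ when $\rho\to0$, the value for independent particles.

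Ref.~\cite{law1} asked how driving a gas out of equilibrium shows in its topological pressure. Comparing (\ref{scsep}) and (\ref{tasep}) gives an answer for the exclusion process. The symmetric and the totally asymmetric dynamics have the same uniform stationary measure, yet at half filling the drive removes the singularity of $p$.

In summary, the topological pressure of finite-range flip and exclusion dynamics has a thermodynamic limit on the scale $N^{1+s}$, in every dimension and whether or not detailed balance holds. Equation (\ref{main}) expresses this limit through a local operator, so that the exact methods developed for quantum spin systems become available. They give the pressure and the topological entropy of three standard models, and reveal two dynamical phase transitions.

Several questions remain. Our results concern the leading order at fixed $s$. They do not describe the window $|s|\lesssim1/\ln N$, which contains the Kolmogorov--Sinai entropy, nor subleading terms such as those found in~\cite{law1} for the infinite-range model. For partially asymmetric exclusion, (\ref{main}) applies, but we have not evaluated $e(\theta)$. Locating the drive at which the transition (\ref{scsep}) disappears would be a natural next step. Finally, the relays used in the proof can be blocked by kinetic constraints, so glassy lattice gases require a separate argument.

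\end{document}
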